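\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On the Gap Condition for the Allen--Cahn Equation\\ in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimal heteroclinic solutions of $u''=a(x)W'(u)$ can fill the strip between the wells of $W$ although the periodic coefficient $a$ is not constant. This happens, with real analytic data, for a $C^\infty$-dense set of double well potentials. For the quartic potential $W=\frac14(1-u^2)^2$ it never happens.
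\end{abstract}

\section{Introduction}

A stationary interface between two phases in a layered medium is described by a heteroclinic solution of the Allen--Cahn equation
\begin{equation}\label{eq:AC}
u''=a(x)W'(u),
\end{equation}
where $W$ is a double well potential with zeros at $\pm1$, and $a$ is positive and periodic. We call such solutions fronts. If $a$ is constant, a front can be translated at no cost, and the graphs of the fronts of least energy fill the strip $\R\times(-1,1)$. If these graphs do not fill the strip, one says that the \emph{gap condition} holds. In physical terms, the interface then has to overcome a Peierls--Nabarro barrier in order to advance by one period.

The gap condition is the standing hypothesis in the variational theory of \eqref{eq:AC}. Under this hypothesis Rabinowitz and Stredulinsky \cite{RS03,RS11} construct solutions with many transitions between the phases; its necessity is studied by Matano and Rabinowitz \cite{MR}. Alessio, Jeanjean and Montecchiari \cite{AJM00,AJM02} use it to obtain solutions of $\Delta u=a(x)W'(u)$ on $\R^2$ which tend to $\pm1$ as $x\to\pm\infty$ and depend on both variables.

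The condition is known to hold in several situations. It can be achieved by an arbitrarily small perturbation of the equation \cite{RS11}. It holds if $a$ is non-constant and varies sufficiently slowly, which is the setting of Alessio and Montecchiari \cite{AM}. For $a$ close to a constant it can be tested by Melnikov's method \cite{Mel}, and Feldman and Morfe \cite{FM} produce gaps in specially designed media by means of barriers. These results leave open the basic question: \emph{does the gap condition hold whenever $a$ is not constant?} To our knowledge the answer has not been known for general $W$, nor for the quartic potential $\frac14(1-u^2)^2$. (For lattice models, potentials without a barrier have been constructed by an inverse method, see \cite{FZK,Sp}.)

We answer both forms of the question. In general the answer is negative. Arbitrarily close to any smooth double well potential there is a real analytic one for which the gap condition fails with a non-constant, real analytic $a$ (Theorem~\ref{T:nogap} and Corollary~\ref{C:dense}). For the quartic potential the answer is positive, without any restriction on the size, the period or the shape of $a$. In fact all fronts are then isolated (Theorem~\ref{T:quartic}).

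Both proofs use complex solutions of \eqref{eq:AC}. For the first result we have to make two separatrices coincide, which amounts to infinitely many conditions on $a$. With analytic data the Melnikov multipliers decay exponentially, so these conditions cannot be solved directly on the real axis. We therefore give $W$ a weak branch point at $u=i\sigma$ and measure the splitting of the separatrices exactly there. (That complex singularities govern small splittings is a classical principle, see \cite{GL}.) The Fourier coefficients of this splitting are only half a derivative smoother than those of $a$ (Theorem~\ref{T:asymp} and Lemma~\ref{L:nu}). The argument principle shows that it is enough to annihilate the coefficients of positive index (Proposition~\ref{P:half}). We remove all but the first of them by varying $a$, and the first by varying the strength of the branch point. Such a division into a tail of nonlinear Fourier coefficients and finitely many further conditions is used for finite gap curves by Klein and Kilian \cite{KK}. The bifurcation argument is that of Crandall and Rabinowitz \cite{CR}.

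For the second result we suppose that a front is not isolated. It then belongs to a family which we continue to a slit plane of complex parameters. The continuation is possible because the argument of the complex solutions is monotone in $x$, and a blow-up would use up its entire range (Lemma~\ref{L:compact}). As a function of the parameter, the value of the solution at a point turns out to be a Nevanlinna function with a single pole, up to sign, and this forces $a$ to be constant. Complex continuation of a separatrix also underlies Ushiki's theorem \cite{Ush} that entire diffeomorphisms of the plane have no saddle connections. That theorem does not apply here, since the period map of \eqref{eq:AC} is not entire.

\section{Fronts and half-fronts}\label{S:fronts}

A \emph{double well potential} is a function $W\in C^2(\R)$ with $W(\pm1)=0$, $W''(\pm1)>0$ and $W>0$ on $\R\setminus\{\pm1\}$. A \emph{coefficient} is a positive, continuous, periodic function $a$ on $\R$; we denote a period by $T$. A \emph{front} is a solution $u\colon\R\to(-1,1)$ of \eqref{eq:AC} with $u(\pm\infty)=\pm1$. It is \emph{minimal} if it minimises
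\[
E(u)=\int_\R\bigl(\tfrac12u'^2+aW(u)\bigr)\dd x
\]
among all functions in $H^1_{\rm loc}(\R)$ with these limits. The pair $(W,a)$ satisfies the \emph{gap condition} if the graphs of the minimal fronts do not cover $\R\times(-1,1)$.

We begin with the classical calibration argument.

\begin{Lemma}\label{L:calib}
Let $u(\cdot,t)$, $t\in\R$, be real solutions of \eqref{eq:AC} such that $u$ and $u_x$ are $C^1$ on $\R^2$, $u(x+T,t+T)=u(x,t)$ and $u_t<0$. Suppose that $(u,u_x)\to(\pm1,0)$ as $x\to\pm\infty$, locally uniformly in $t$. Then the gap condition fails.
\end{Lemma}

\begin{proof}
By periodicity $u(x,t)\to\mp1$ as $t\to\pm\infty$, so the graphs foliate the strip. The function $v$ defined by $v(x,u(x,t))=u_x(x,t)$ is $C^1$ and periodic in $x$. It tends to $0$ uniformly at the boundary of the strip and satisfies $v_x+vv_u=aW'$. Hence there is a function $S$, of class $C^1$ on the closed strip, with $S_u=v$ and $S_x=aW-\frac12v^2$. It takes constant values $S_\pm$ on the lines $u=\pm1$. For a competitor $w$ with values in $[-1,1]$ we obtain
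\[
E(w)=\tfrac12\int_\R\bigl(w'-v(x,w)\bigr)^2\dd x+S_+-S_-.
\]
Truncation at $\pm1$ does not increase $E$. Thus every $u(\cdot,t)$ is a minimal front.
\end{proof}

\textbf{The potentials.} Until the end of Section~\ref{S:nogap} we fix a real analytic double well potential $W_0$. The function $\sqrt{2W_0}$ continues holomorphically from $(-1,1)$ to a neighbourhood of $[-1,1]$, with simple zeros at $\pm1$. For small $c\in\C$ let $q_c\colon\R\to\C$ be the solution of
\[
q_c'=\sqrt{2W_0(q_c)},\qquad q_c(0)=c,
\]
and put $\omega=q_0'(0)>0$. We fix $\gamma$ with $0<\gamma<\min_\pm\sqrt{W_0''(\pm1)}$. Then $q_c\mp1$ and its derivatives are $O(e^{-\gamma|\tau|})$ as $\tau\to\pm\infty$, and they depend holomorphically on $c$ in the corresponding weighted norms.

Let $0<\sigma\le\omega/8$ be small. For $\delta=(\delta_1,\delta_2)\in\C^2$ we define
\begin{equation}\label{eq:W}
W_\delta=W_0\,(1+\delta_1g_1+\delta_2g_2),\qquad
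g_1(u)=e^{-u^2}\sqrt{\sigma+iu},\quad g_2(u)=e^{-u^2}\sqrt{\sigma-iu},
\end{equation}
with the principal square root. The branch cuts are the rays $\{iy: \pm y\ge\sigma\}$. We call $\delta$ \emph{real} if $\delta_2=\bar\delta_1$. For small real $\delta$, the restriction of $W_\delta$ to $\R$ is a real analytic double well potential.

Write $H_\pm=\{c\in\C:|c|\le\sigma,\ \pm\RE c\ge0\}$ and $m(\tau)=\min(\tau,1)$. If $\sigma$ is small, there is $\rho>0$ such that for $c\in H_+$ and $\tau>0$ the disc of radius $2\rho\, m(\tau)$ about $q_c(\tau)$ lies in the half plane $\RE u\ge\rho\, m(\tau)$, and in a fixed compact subset of the domain of holomorphy of $W_0$. Since $|\sigma\pm iu|\ge|\RE u|$, we have on this disc
\begin{equation}\label{eq:disc}
|(W_0g_j)'|\le C\,m(\tau)^{-1/2},\qquad j=1,2.
\end{equation}

We use three Banach spaces of functions of $\tau$. The space $X$ consists of $C^1$ functions on $[0,\infty)$ which vanish at $0$, the space $Y$ of continuous functions on $[0,\infty)$, and the space $Z$ of $C^1$ functions on $(0,\infty)$. The norms are
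\begin{gather*}
\|w\|_X=\sup e^{\gamma\tau}(|w|+|w'|),\qquad \|h\|_Y=\sup e^{\gamma\tau}|h|,\\
\|K\|_Z=\sup e^{\gamma\tau}\bigl(m^{1/2}|K|+m^{3/2}|K'|\bigr).
\end{gather*}

\begin{Lemma}\label{L:half}
For sufficiently small $\sigma$ there exist $r_0,\eta,C>0$ with the following property. Let $c\in H_+$ and $|\delta|<\eta$, and let $\alpha\colon[0,\infty)\to\C$ be continuous with $\sup|\alpha-1|<\eta$. Then the equation
\[
U''=\alpha(\tau)W_\delta'(U),\qquad\tau>0,
\]
has exactly one solution $U=q_c+w$ with $w\in X$, $\|w\|_X\le r_0$. It satisfies
\[
\|w\|_X\le C(|\delta|+\sup|\alpha-1|)\le r_0/2.
\]
Moreover $w$ depends continuously on $(c,\delta,\alpha)$ and holomorphically on $(\delta,\alpha)$. It is also holomorphic in $c$ in the interior of $H_+$. The same holds on the half-line $\tau\le0$ for $c\in H_-$.
\end{Lemma}

\begin{proof}
If $\|w\|_X<\rho$, then $|w(\tau)|\le\rho\,m(\tau)$. By \eqref{eq:disc}, Cauchy's estimates and $W_\delta'(1)=0$, the map $w\mapsto W_\delta'(q_c+w)$ is bounded and holomorphic from this ball to $Z$. It is affine in $\delta$, and the bounds are uniform in $c$. Our equation is equivalent to $\Psi(w)=0$ in $Y$, where
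\begin{equation}\label{eq:Psi}
\Psi(w)(\tau)=q_c'(\tau)+w'(\tau)+\int_\tau^\infty\alpha(s)\,W_\delta'(q_c+w)(s)\dd s.
\end{equation}
We have $\Psi(w)=Lw+O(\|w\|_X^2+|\delta|+\sup|\alpha-1|)$ with
\[
Lw=w'+\int_\tau^\infty W_0''(q_c)w\dd s.
\]
Solving $Lw=h$ means finding a decaying solution of the system $w'=p+h$, $p'=W_0''(q_c)w$ with $w(0)=0$. The homogeneous system has an exponential dichotomy on $[0,\infty)$ with exponent larger than $\gamma$. Its decaying solutions are the multiples of $(q_c',q_c'')$, and $q_c'(0)\ne0$. Hence $L\colon X\to Y$ is invertible, uniformly in $c$.

By Cauchy's estimates, $w\mapsto w-L^{-1}\Psi(w)$ is now a contraction of a small ball, uniformly in the parameters. It is continuous in $c$ by dominated convergence, and it is holomorphic in the parameters as stated. The fixed point inherits these properties.
\end{proof}

We call these solutions \emph{half-fronts}. From now on $\sigma$ is fixed. We take $\sigma$ and $\eta$ so small that $|U'(0)-\omega|\le\omega/2$ for all half-fronts. We will decrease $\eta$ twice more, independently of the number $k$ introduced next.

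\section{The splitting function}\label{S:split}

Let $k\ge1$ and $T=2\pi/k$. For $s\in\{0,\frac12\}$ let $\cA_s$ be the Banach algebra of functions $f(t)=\sum_{n\in\Z}\hat f(n)e^{inkt}$ with finite norm
\[
\|f\|_s=\sum_{n\in\Z}|\hat f(n)|\,e^{|n|k}(1+|n|k)^s.
\]
These functions are holomorphic in the strip $|\IM t|<1$ and bounded there by their norm.

Suppose that $\|a-1\|_0<\eta$, $|\delta|<\eta$ and $|\IM t|<1$. We denote by $U(t,c;\tau)$ the half-fronts for $\alpha(\tau)=a(t+\tau)$, and by $v_\pm(t,c)$, $c\in H_\pm$, their derivatives at $\tau=0$. On the segment $[-i\sigma,i\sigma]$ both half-fronts exist, and we define the \emph{splitting function}
\[
M(t,y)=\tfrac12\bigl(v_+(t,iy)^2-v_-(t,iy)^2\bigr),\qquad-\sigma\le y\le\sigma.
\]
We multiply the differential equation by $U_\tau$ and integrate over both half-lines. Since $\partial_\tau W_\delta(U)$ has integral zero over $\R$, this gives
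\begin{equation}\label{eq:M}
M(t,y)=-\int_\R\bigl(a(t+\tau)-1\bigr)\,\partial_\tau W_\delta\bigl(U(t,iy;\tau)\bigr)\dd\tau.
\end{equation}

\begin{Lemma}\label{L:transport}\quad
\begin{enumerate}
\item[\rm(i)] There are holomorphic maps $f_\pm$ from $\{|\IM t|<\frac14\}$ to $\{|\IM t|<\frac12\}$ with $f_\pm(t+T)=f_\pm(t)+T$, $\RE f_\pm'>0$ and
\[
M(f_\pm(t),\pm\sigma)\,f_\pm'(t)=M(t,0).
\]
\item[\rm(ii)] The function $M(\cdot,\sigma)$ has mean value zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $c$ be an interior point of $H_\pm$. For small $\pm\tau>0$, uniqueness in Lemma~\ref{L:half} gives $v_\pm(t+\tau,U(t,c;\tau))=U_\tau(t,c;\tau)$. Differentiating at $\tau=0$, we see that $v=v_\pm$ satisfies $v_t+vv_c=a(t)W_\delta'(c)$. Hence
\[
\tfrac12v(t,c_2)^2-\tfrac12v(t,c_1)^2=a(t)\bigl(W_\delta(c_2)-W_\delta(c_1)\bigr)-\int_{c_1}^{c_2}v_t(t,c)\dd c.
\]
The functions $W_\delta$ and $v$ are continuous up to the boundary of $H_\pm$, and so is $v_t$ by Cauchy's formula. The identity therefore holds for both signs when $c_1,c_2\in[-i\sigma,i\sigma]$. By subtraction, $M$ is of class $C^1$ and
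\[
M_y+(\kappa M)_t=0,\qquad\kappa=\frac{2i}{v_++v_-}.
\]
We have $|\kappa|\le2/\omega$, and hence $|\kappa_t|\le4/\omega$ for $|\IM t|\le\frac12$. Let $f(t,y)$ solve $f_y=\kappa(f,y)$, $f(t,0)=t$. Because $\sigma\le\omega/8$, it exists for $|\IM t|<\frac14$ and $|y|\le\sigma$, with $|f-t|\le\frac14$ and $|\log f_t|\le\frac12$. The product $M(f,y)f_t$ does not depend on $y$, so we may take $f_\pm=f(\cdot,\pm\sigma)$.

(ii) By (i) it suffices to consider $M(\cdot,0)$. With $U=U(t,0;\tau)$, the function
\[
P(t)=\int_\R\bigl(\tfrac12U_\tau^2+a(t+\tau)W_\delta(U)\bigr)\dd\tau
\]
is periodic. As $U_t=0$ at $\tau=0$, the differential equation on the two half-lines yields $P'(t)=\int_\R a'(t+\tau)W_\delta(U)\dd\tau$. This equals $M(t,0)$ by \eqref{eq:M}.
\end{proof}

\begin{Definition}
Let $\widehat M(n)$ be the Fourier coefficients of $M(\cdot,\sigma)$. The \emph{splitting coefficients} of $(a,\delta)$ are the numbers
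\[
z_n(a,\delta)=(nk)^{1/2}e^{nk}\,\widehat M(n),\qquad n\ge1.
\]
\end{Definition}

The function $M(\cdot,\sigma)$ is not real, so a priori the $z_n$ describe only half of it. For real data, however, their vanishing suffices.

\begin{Proposition}\label{P:half}
Let $\eta$ be sufficiently small. Suppose that $a$ is real on $\R$, that $\delta$ is real, and that $z_n(a,\delta)=0$ for all $n\ge1$. Then $(W_\delta,a)$ violates the gap condition.
\end{Proposition}

\begin{proof}
By hypothesis and Lemma~\ref{L:transport}(ii), $M(t,\sigma)=G(e^{-ikt})$, where $G$ is holomorphic in the disc of radius $e^k$ and $G(0)=0$. Uniqueness of half-fronts gives $M(t,-\sigma)=\overline{M(\bar t,\sigma)}$. Hence $M(t,-\sigma)=G^*(e^{ikt})$ with $G^*(z)=\overline{G(\bar z)}$.

Assume that $M(\cdot,0)\not\equiv0$. Choose a horizontal segment of length $T$ in $|\IM t|<\frac14$ on which $M(\cdot,0)$ has no zero, and let $N$ be the winding number of $M(\cdot,0)$ along it. Since $\RE f_\pm'>0$, the factors $f_\pm'$ in Lemma~\ref{L:transport}(i) have winding number zero. For the same reason $e^{-ikf_+(t)}$ describes a simple closed curve which runs clockwise around $0$. The argument principle for $G$ gives $N\le-1$. In the same way $e^{ikf_-(t)}$ runs counterclockwise around $0$, and the argument principle for $G^*$ gives $N\ge1$. This contradiction shows that $M(\cdot,0)\equiv0$, that is, $v_+(t,0)=v_-(t,0)$.

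For real $t$ the two half-fronts through $0$ therefore join to a real solution $u(x,t)=U(t,0;x-t)$ of $u''=aW_\delta'(u)$. Among the hypotheses of Lemma~\ref{L:calib}, only $u_t<0$ remains to be checked. Choose $\ell$ such that $W_0''(q_0(\tau))$ has a positive lower bound for $|\tau|\ge\ell$. By Lemma~\ref{L:half} and Cauchy's estimate in $t$,
\[
u_t=U_t-U_\tau=-q_0'(\tau)+O(\eta e^{-\gamma|\tau|}),\qquad\tau=x-t.
\]
For small $\eta$ this is negative on $|\tau|\le\ell$, and $W_\delta''(u)>0$ on $|\tau|\ge\ell$. On the latter two half-lines $u_t$ is a non-trivial decaying solution of $p''=aW_\delta''(u)p$, so it has no zero there.
\end{proof}

\section{Asymptotic analysis of the splitting coefficients}\label{S:asymp}

The branch point of $W_\delta$ enters through the following estimate. For $K\in Z$, $\xi\in\R$ and $\tau\ge0$,
\begin{equation}\label{eq:osc}
\Bigl|\int_\tau^\infty e^{i\xi s}K(s)\dd s\Bigr|\le C(1+|\xi|)^{-1/2}e^{-\gamma\tau}\|K\|_Z.
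\end{equation}
This is clear for $|\xi|\le1$. For $|\xi|>1$ one estimates the part $s\le1/|\xi|$ directly and integrates the remainder by parts. The same proof applies to functions with values in a Banach space.

Let $Q_\delta\colon\R\to\C$ consist of the two half-fronts with $\alpha=1$ and $c=i\sigma$, so that $Q_0=q_{i\sigma}$. For $\xi\ge1$ we put
\[
\nu(\xi,\delta)=-\xi^{1/2}\int_\R e^{i\xi\tau}\,\partial_\tau W_\delta(Q_\delta)\dd\tau.
\]

\begin{Theorem}\label{T:asymp}
For sufficiently small $\eta$, independent of $k$, the map $(a,\delta)\mapsto(z_n)_{n\ge1}$ is holomorphic from $\{\|a-1\|_0<\eta,\ |\delta|<\eta\}$ to $\ell^1$. It vanishes for $a=1$, and for $b\in\cA_0$ we have
\begin{equation}\label{eq:lin}
\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}z_n(1+\varepsilon b,\delta)=\nu(nk,\delta)\,e^{nk}\,\hat b(n).
\end{equation}
\end{Theorem}

\begin{proof}
We repeat the proof of Lemma~\ref{L:half} for $c=i\sigma$, now with functions of $\tau$ that take values in $\cA_{1/2}$. We define $W_\delta'(q_c(\tau)+w(\tau))$ by the Taylor series at $q_c(\tau)$. Since $\cA_{1/2}$ is a Banach algebra, \eqref{eq:disc} again shows that this is a bounded holomorphic map from the ball $\|w\|_X<\rho$ to $Z$. The operator $L^{-1}$ is given by scalar kernels, through variation of constants, so it remains bounded.

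The integral in \eqref{eq:Psi} becomes the bilinear expression
\[
I(a,K)(\tau)=\sum_{n\in\Z}\hat a(n)\,e^{inkt}\int_\tau^\infty e^{inks}K(s)\dd s.
\]
We have $\|e^{inkt}\|_{1/2}=e^{|n|k}(1+|n|k)^{1/2}$, and the second factor is cancelled by \eqref{eq:osc}. Thus
\[
\|I(a,K)\|_Y\le C\|a\|_0\|K\|_Z,
\]
with $C$ independent of $k$. The contraction argument now provides a solution $w$ with values in $\cA_{1/2}$, which is holomorphic in $(a,\delta)$ and has norm $O(\eta)$. Its evaluation at any $t$ in the strip is the solution of Lemma~\ref{L:half}, by uniqueness. Hence $v_\pm(\cdot,i\sigma)$ and $M(\cdot,\sigma)$ are holomorphic functions of $(a,\delta)$ with values in $\cA_{1/2}$. This proves the first statement. The others follow from \eqref{eq:M}.
\end{proof}

\begin{Lemma}\label{L:nu}\quad
\begin{enumerate}
\item[\rm(i)] The function $\nu(\xi,\delta)$ is holomorphic in $\delta$, and it is bounded for $\xi\ge1$, $|\delta|<\eta$.
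\item[\rm(ii)] We have $\xi^2\nu(\xi,0)\to0$ as $\xi\to\infty$, and $\nu(\cdot,0)$ does not vanish identically on any interval.
\item[\rm(iii)] As $\xi\to\infty$, $\partial_{\delta_1}\nu(\xi,0)$ converges to a number $\nu_*\ne0$, and $\partial_{\delta_2}\nu(\xi,0)\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) On each half-line, $K=W_\delta'(Q_\delta)Q_\delta'$ has the derivative $W_\delta''(Q_\delta)Q_\delta'^2+W_\delta'(Q_\delta)^2$. It is therefore bounded in $Z$, and \eqref{eq:osc} applies.

(ii) The function $\partial_\tau W_0(Q_0)$ is smooth and non-zero, and it decays exponentially together with its derivatives. Its Fourier transform is thus rapidly decreasing, real analytic and non-zero.

(iii) Let $w_j$ be the derivative of $Q_\delta$ with respect to $\delta_j$ at $\delta=0$. The corresponding derivative of $\partial_\tau W_\delta(Q_\delta)$ is
\begin{equation}\label{eq:two}
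\partial_\tau\bigl[(W_0g_j)(Q_0)\bigr]+\partial_\tau\bigl[W_0'(Q_0)w_j\bigr].
\end{equation}
On each half-line $w_j$ and $w_j'$ are bounded and decay exponentially, and $w_j''=W_0''(Q_0)w_j+(W_0g_j)'(Q_0)$ is integrable. So the second term in \eqref{eq:two} is integrable and has bounded variation, and its Fourier transform is $O(1/\xi)$. For $j=2$ the same is true of the first term, because $Q_0$ avoids the cut of $g_2$.

For $j=1$ put $v_0=Q_0'(0)$, so that $\RE v_0>0$ and $\sigma+iQ_0(\tau)=iv_0\tau+O(\tau^2)$. Up to an integrable function of bounded variation, the first term in \eqref{eq:two} equals
\[
\pm\tfrac12\,W_0(i\sigma)e^{\sigma^2}\sqrt{v_0}\;e^{\pm i\pi/4}\,|\tau|^{-1/2}e^{-|\tau|}\qquad\text{for }\pm\tau>0.
\]
Since $\int_0^\infty e^{\pm i\xi\tau}\tau^{-1/2}e^{-\tau}\dd\tau=\sqrt\pi\,(1\mp i\xi)^{-1/2}$, we obtain
\[
\nu_*=-i\sqrt{\pi v_0}\;W_0(i\sigma)e^{\sigma^2}\ne0.\qedhere
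\]
\end{proof}

For $\zeta\in\C$ we abbreviate $\nu(\xi;\zeta)=\nu(\xi,(\zeta,\bar\zeta))$. We now choose the period and the potential so that exactly one of the multipliers in \eqref{eq:lin} vanishes.

\begin{Proposition}\label{P:choice}
There are arbitrarily large $k$, and numbers $\zeta_k\in\C$ which tend to $0$ as $k\to\infty$, such that
\begin{enumerate}
\item[\rm(i)] $\nu(k;\zeta_k)=0$, and the real differential of $\nu(k;\cdot)$ at $\zeta_k$ is invertible,
\item[\rm(ii)] $\inf_{n\ge2}|\nu(nk;\zeta_k)|>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{L:nu}(i), (iii) and Cauchy's estimates there are $\xi_0,s_0>0$ with the following property. For $\xi\ge\xi_0$ and $|\zeta|\le s_0$, the real differential of $\nu(\xi;\cdot)$ at $\zeta$ differs from multiplication by $\nu_*$ by at most $|\nu_*|/10$. In particular
\begin{equation}\label{eq:tenth}
|\nu(\xi;\zeta)-\nu(\xi;0)-\nu_*\zeta|\le\tfrac1{10}|\nu_*\zeta|.
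\end{equation}
Given a large $\xi_1\ge\xi_0$, let $k$ be a point where $\xi^2|\nu(\xi;0)|$ attains its maximum on $[\xi_1,\infty)$. By Lemma~\ref{L:nu}(ii) such a point exists, and $\mu=|\nu(k;0)|$ is positive and tends to $0$ as $\xi_1\to\infty$. Moreover $|\nu(nk;0)|\le\mu/4$ for $n\ge2$.

For small $\mu$ the map $\zeta\mapsto\zeta-\nu(k;\zeta)/\nu_*$ is a contraction of the disc $|\zeta|\le s_0$. Its fixed point $\zeta_k$ satisfies (i), and \eqref{eq:tenth} gives $\frac{10}{11}\mu\le|\nu_*\zeta_k|\le\frac{10}9\mu$. For $n\ge2$, another application of \eqref{eq:tenth} yields
\[
|\nu(nk;\zeta_k)|\ge\tfrac9{10}|\nu_*\zeta_k|-\tfrac14\mu\ge\tfrac12\mu.\qedhere
\]
\end{proof}

\section{Media without gaps}\label{S:nogap}

\begin{Theorem}\label{T:nogap}
Let $W_0$ be a real analytic double well potential. There exist real analytic double well potentials $W^{(j)}$ and non-constant, real analytic coefficients $a^{(j)}$ such that every pair $(W^{(j)},a^{(j)})$ violates the gap condition, and $W^{(j)}/W_0\to1$ uniformly on $\R$ together with all derivatives.
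\end{Theorem}

\begin{proof}
Let $k$ and $\zeta_k$ be as in Proposition~\ref{P:choice}. For $\varepsilon\in\R$ and a complex sequence $\beta=(\beta_n)_{n\ge2}\in\ell^1$ we put $\beta_1=1$ and
\[
a_{\varepsilon,\beta}(t)=1+\varepsilon\sum_{n\ge1}e^{-nk}\bigl(\beta_ne^{inkt}+\bar\beta_ne^{-inkt}\bigr).
\]
By Theorem~\ref{T:asymp}, the map
\[
\Phi(\varepsilon,\zeta,\beta)=\varepsilon^{-1}\bigl(z_n(a_{\varepsilon,\beta},(\zeta,\bar\zeta))\bigr)_{n\ge1}\in\ell^1
\]
extends to a real analytic map on a neighbourhood of $(0,\zeta_k,0)$, with
\[
\Phi(0,\zeta,\beta)=\bigl(\nu(nk;\zeta)\beta_n\bigr)_{n\ge1}.
\]
Hence $\Phi(0,\zeta_k,0)=0$. The derivative with respect to $(\zeta,\beta)$ at this point is diagonal. Its first entry is the real differential of $\nu(k;\cdot)$, and the other entries are the numbers $\nu(nk;\zeta_k)$, $n\ge2$. It is an isomorphism by Lemma~\ref{L:nu}(i) and Proposition~\ref{P:choice}.

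The implicit function theorem gives a curve $(\zeta(\varepsilon),\beta(\varepsilon))$ through $(\zeta_k,0)$ on which $\Phi$ vanishes. For small $\varepsilon\ne0$ the function $a_{\varepsilon,\beta(\varepsilon)}$ is real analytic and positive. It is not constant, because its first Fourier coefficient is $\varepsilon e^{-k}$. By Proposition~\ref{P:half}, it violates the gap condition together with the potential
\[
W=W_0\bigl(1+2\RE(\zeta(\varepsilon)g_1)\bigr).
\]
We can make $\zeta(\varepsilon)$ arbitrarily small by taking $k$ large and then $\varepsilon$ small. As $g_1$ and all its derivatives are bounded on $\R$, the theorem follows.
\end{proof}

\begin{Corollary}\label{C:dense}
The real analytic double well potentials which violate the gap condition with some non-constant, real analytic coefficient are dense among all smooth double well potentials, in the topology of $C^\infty$ convergence on compact sets.
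\end{Corollary}

\begin{proof}
A smooth double well potential has the form $(1-u^2)^2e^{h(u)}$ with a smooth function $h$. Approximate $h$ by polynomials and apply Theorem~\ref{T:nogap}.
\end{proof}

\section{Complex fronts for the quartic potential}\label{S:complex}

For the rest of the paper $a$ is an arbitrary coefficient, $a_0=\min a$, and we consider complex valued solutions of
\begin{equation}\label{eq:cubic}
u''=a(x)(u^3-u),\qquad x\in\R.
\end{equation}
Let $e_\pm$ be positive solutions of $e''=2ae$ which decay at $\pm\infty$. Then $e_\pm(x+T)=\lambda^{\mp1}e_\pm(x)$ with some $\lambda>1$.

The period map is holomorphic near the saddles $(\pm1,0)$. We apply the stable manifold theorem, and use parameters which linearise the period map on the invariant curves. This gives solutions $u^+_A$ and $u^-_B$, defined near $+\infty$ and $-\infty$ respectively, which depend holomorphically on $A,B\in\C$ and are real for real parameters. They satisfy
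\begin{gather}
\frac{1-u_A^+(x)}{e_+(x)}\to A\quad(x\to+\infty),\qquad
\frac{1+u_B^-(x)}{e_-(x)}\to B\quad(x\to-\infty),\label{eq:AB}\\
u^+_A(x-T)=u^+_{\lambda A}(x),\qquad u^-_B(x-T)=u^-_{B/\lambda}(x),\label{eq:shift}
\end{gather}
where the convergence is locally uniform in the parameters. Furthermore there is $\eta_0>0$ such that every solution with $|u-1|\le\eta_0$ on $[x_1,\infty)$ is some $u^+_A$, with $|A|$ bounded in terms of $x_1$. The same holds at $-\infty$. We extend all these solutions to their maximal intervals of existence.

A \emph{connection} is a complex solution on $\R$ with $u(\pm\infty)=\pm1$. It equals $u_A^+=u_B^-$ for unique non-zero $A$ and $B$. If connections converge uniformly on $\R$, their parameters converge. By the maximum principle, the real connections are exactly the fronts, and for these $A,B>0$.

\begin{Lemma}\label{L:identity}
Suppose that the parameters $(A_0,B_0)$ of a connection are a limit of the parameters of other connections. Then there is a local biholomorphism $A\mapsto B(A)$ with $B(A_0)=B_0$ such that $u^+_A=u^-_{B(A)}$ is a connection for all $A$ near $A_0$.
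\end{Lemma}

\begin{proof}
The Cauchy data at $x=0$ of $u_A^+$ and $u_B^-$ define two holomorphic curves in $\C^2$. They are immersed, because $\partial_Au_A^+$ and $\partial_Bu_B^-$ are non-trivial solutions of the linearised equation by \eqref{eq:AB}. Their intersections accumulate at $(A_0,B_0)$, so the two germs coincide.
\end{proof}

Let $u$ be a connection with $\IM u<0$, and write $u=re^{i\varphi}$ with $-\pi<\varphi<0$. With $j=\IM(\bar uu')=r^2\varphi'$, equation \eqref{eq:cubic} becomes
\begin{equation}\label{eq:polar}
j'=ar^4\sin2\varphi,\qquad r''=r\varphi'^2+ar(r^2\cos2\varphi-1).
\end{equation}

\begin{Definition}
A connection is \emph{monotone} if $\IM u<0$ and $j>0$ on $\R$. Its argument $\varphi$ then increases from $-\pi$ to $0$.
\end{Definition}

Since $j(\pm\infty)=0$, the first equation in \eqref{eq:polar} gives a criterion:
\begin{equation}\label{eq:crit}
\text{if $\IM u<0$ and $\RE u$ has exactly one zero, then $u$ is monotone.}
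\end{equation}

\begin{Lemma}\label{L:core}
Let $u$ be a monotone connection, $0<\varepsilon\le\pi/6$, and $J=\{x:-\pi+\varepsilon\le\varphi(x)\le-\varepsilon\}$. The length of $J$ is bounded in terms of $\varepsilon$ and $a$. For any $x_0\in J$, the number $\sup_\R(|u|+|u'|)$ is bounded in terms of $\varepsilon$, $a$ and an upper bound for $|u(x_0)|+|u'(x_0)|$.
\end{Lemma}

\begin{proof}
Divide $J$ into intervals on each of which $|\varphi-\varphi_*|\le\frac16\sin\varepsilon$ for some $\varphi_*\in[-\pi+\varepsilon,-\varepsilon]$. Their number depends only on $\varepsilon$. On such an interval
\[
\IM(e^{-2i\varphi_*}e^{i\varphi})\ge\tfrac12\sin\varepsilon,\qquad\IM(e^{-2i\varphi_*}e^{3i\varphi})\le0.
\]
Therefore $p=\IM(e^{-2i\varphi_*}u)$ satisfies $p\ge\frac12r\sin\varepsilon>0$ and $p''\le-a_0p$. By Sturm's comparison theorem the interval has length at most $\pi/\sqrt{a_0}$. As $p$ is concave, the Cauchy data at any one point of the interval bound $p$ on all of it. They therefore bound $u$, $u''$ and $u'$ there. Proceeding from $x_0$ in both directions, we obtain a bound on $J$.

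Outside $J$ we have $\cos2\varphi\ge\frac12$. By \eqref{eq:polar}, $r$ has no local maximum larger than $\sqrt2$ there, and $r(\pm\infty)=1$. This bounds $u$ on $\R$, and then $u''$ and $u'$.
\end{proof}

By Helly's theorem, every sequence of monotone connections has a subsequence whose arguments converge pointwise to a non-decreasing function.

\begin{Lemma}\label{L:compact}
Let $u_n$ be monotone connections whose arguments $\varphi_n$ converge pointwise to $\varphi$, and let $\varphi$ be continuous at $x_0$.
\begin{enumerate}
\item[\rm(i)] The functions $u_n$ and $u_n'$ are uniformly bounded near $x_0$.
\item[\rm(ii)] If $-\pi<\varphi(x_0)<0$, then they are uniformly bounded on $\R$, and $u_n(x)\to\pm1$ as $x\to\pm\infty$ uniformly in $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For large $n$ we have $|\varphi_n-\varphi(x_0)|\le\pi/9$ on a fixed neighbourhood of $x_0$. There $p_n=\RE(e^{-3i\varphi(x_0)}u_n)$ satisfies $p_n''+ap_n\ge\frac12a_0|u_n|^3$. Testing with $\chi^3$, where $\chi\ge0$ is a cut-off function, we find
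\[
\int|u_n|^3\chi^3\dd x\le C\int|u_n|\chi\dd x.
\]
By H\"older's inequality $u_n$ is bounded in $L^3$ near $x_0$. So $u_n''$ is bounded in $L^1$ there, and (i) follows.

(ii) The bound on $\R$ follows from (i) and Lemma~\ref{L:core}. That lemma also shows that $\varphi_n(x)\to0$ as $x\to+\infty$, uniformly in $n$. Let $\Omega$ be the set of all locally uniform limits of sequences $u_{n_l}(\cdot+m_lT)$ with integers $m_l\to+\infty$. It is compact and invariant under translation by $\pm T$, and it consists of real, non-negative solutions.

We have $0\notin\Omega$. Otherwise there would be arbitrarily long intervals on which some $u_n$ has $|u_n|\le\frac12$ and $p=\RE u_n>0$. On these intervals
\[
p''=a\bigl(p^2-3(\IM u_n)^2-1\bigr)p\le-\tfrac34a_0p,
\]
contrary to Sturm's theorem. A non-negative solution with a zero vanishes identically, so all elements of $\Omega$ are positive. By compactness, the infimum and the supremum of all their values are attained. Equation \eqref{eq:cubic} shows that the infimum is at least $1$ and the supremum at most $1$. Thus $\Omega=\{1\}$, which is the claim at $+\infty$. The argument at $-\infty$ is the same.
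\end{proof}

\section{The gap condition for the quartic potential}\label{S:quartic}

We first show that a front which is not isolated generates a foliation.

\begin{Lemma}\label{L:real}
Suppose that some front of \eqref{eq:cubic} is a uniform limit of other fronts. Then $u_A^+=u^-_{B(A)}$ is a front for every $A>0$, where $B$ is real analytic with $B'<0$. Moreover $\partial_Au_A^+<0$, and $u_A^+$ has exactly one zero, which is simple.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:identity} there is a maximal open interval $I\subset(0,\infty)$ on which $u_A^+=u^-_{B(A)}$ is a front with real analytic $B$. The same lemma shows that $B'\ne0$ on $I$. Assume that $I$ has an end point $A_*\in(0,\infty)$, and let $B_*\in[0,\infty]$ be the limit of $B$ there. Since fronts are bounded by $1$, $u^+_{A_*}$ exists on $\R$. If $B_*<\infty$, then $u^+_{A_*}=u^-_{B_*}$ is a front, and Lemma~\ref{L:identity} extends $I$. If $B_*=\infty$, the inverse function satisfies $A(B/\lambda)=\lambda A(B)$ for large $B$ by \eqref{eq:shift}, whence $A_*=\lambda A_*$. Both cases are impossible, so $I=(0,\infty)$. Now $B(\lambda A)=B(A)/\lambda$ implies $B'<0$.

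Consider $D=(u_A^+-u^+_{A'})/(A'-A)$, which we extend by $-\partial_Au_A^+$ for $A'=A$. It is a non-trivial solution of a linear second order equation. By \eqref{eq:AB} it is positive near $\pm\infty$, locally uniformly in $(A,A')$. So the number of its zeros does not depend on $(A,A')$. A front $u$ is strictly increasing near $\pm\infty$ and stays away from $\pm1$ on compact sets, so $u(x)>u(x-nT)$ for all $x$ if $n$ is large. Thus $D$ has no zero for $A'=\lambda^nA$, and therefore $\partial_Au^+_A<0$.

By \eqref{eq:shift}, $u_A^+(x)$ decreases from $1$ to $-1$ as $A$ runs through $(0,\infty)$. So the equation $u_A^+(x)=0$ defines a $C^1$ function $A(x)$ on $\R$. Since $0$ solves \eqref{eq:cubic}, the zeros of a front are simple. Hence the derivative of $A(x)$ never vanishes, and this function is injective.
\end{proof}

\begin{Proposition}\label{P:upper}
Under the hypothesis of Lemma~{\rm\ref{L:real}}, $u_A^+$ is a monotone connection for every $A$ with $\IM A>0$.
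\end{Proposition}

\begin{proof}
Let $\mathcal O$ be the interior of the set of those $A$ in the upper half plane for which the assertion holds. The quotients in \eqref{eq:AB} are holomorphic in the parameters and real on the real axis. Therefore
\begin{equation}\label{eq:tails}
\IM u_A^+=-e_+\IM A\,(1+o(1)),\qquad\IM u_B^-=e_-\IM B\,(1+o(1))
\end{equation}
at $+\infty$ and $-\infty$ respectively, locally uniformly in $A,B\in\C$.

Let $A$ be close to a positive number $A_0$, with $\IM A>0$. Then $u_A^+$ is a connection by Lemma~\ref{L:identity}, and $\IM B(A)<0$. Its imaginary part is negative on the tails by \eqref{eq:tails}, and on compact sets because $\partial_Au_A^+<0$ at $A_0$. Its real part has exactly one zero by Lemma~\ref{L:real}. So $\mathcal O\ne\emptyset$ by \eqref{eq:crit}.

We show that $\mathcal O$ is closed in the upper half plane. Let $A_n\in\mathcal O$ converge to $A$, with $\IM A>0$ and $A_n\ne A$. We may assume that the arguments of $u^+_{A_n}$ converge pointwise. For large $x$ their limit is the argument of $u_A^+$, which is continuous and lies in $(-\pi,0)$. By Lemma~\ref{L:compact}(ii), $u=u^+_A$ is a connection and $u^+_{A_n}\to u$ uniformly.

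The function $p=\IM u\le0$ is a non-trivial solution of the linear equation $p''=a(3(\RE u)^2-p^2-1)p$, so $p<0$. In particular the parameter $B$ of $u$ is not real, and hence $\IM B<0$. We also have $j\ge0$. At a zero of $j$ we would have $j'=0$, so $\varphi=-\pi/2$ by \eqref{eq:polar}. Then $u$ and $u'$ would both be imaginary at this point, and hence everywhere, which is absurd. Thus $u$ is monotone, and $\RE u$ has a single, simple zero.

By Lemma~\ref{L:identity}, $u^+_{A'}$ is a connection for all $A'$ near $A$. By \eqref{eq:tails} and continuity, it satisfies the hypotheses of \eqref{eq:crit}. Hence $A\in\mathcal O$.
\end{proof}

\begin{Theorem}\label{T:quartic}
Let $W=\frac14(1-u^2)^2$, and let $a$ be a positive, continuous, periodic function which is not constant. Then every front is isolated with respect to uniform convergence. In particular there are at most countably many fronts, and $(W,a)$ satisfies the gap condition.
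\end{Theorem}

\begin{proof}
Assume that some front is not isolated. For $x\in\R$ consider $F_x(A)=u_A^+(x)$. By Lemma~\ref{L:real}, Proposition~\ref{P:upper} and complex conjugation, $F_x$ is holomorphic on $\C\setminus(-\infty,0]$. It is real on $(0,\infty)$ and maps the upper half plane into the lower one. It is also holomorphic near $0$, and
\begin{equation}\label{eq:norm}
F_x(0)=1,\qquad F_x'(0)=-e_+(x),\qquad\lim_{A\to+\infty}F_x(A)=-1.
\end{equation}

We determine the boundary values of $\IM F_x$ on the negative axis. For $A<0$ the solution $u_A^+$ is real, larger than $1$, convex and decreasing. Because $u''\ge a_0(u^3-u)$, it blows up at a finite left end point $x_*(A)$. The difference of two such solutions decays at $+\infty$ and solves an equation $p''=Vp$ with $V>0$, so it has no zero. Hence $x_*$ is a monotone function of $A$.

Let $A_n\to A<0$ with $\IM A_n>0$, and pass to a subsequence along which the arguments of $u_n=u^+_{A_n}$ converge to a function $\varphi$. On $(x_*(A),\infty)$ we have $u_n\to u_A^+$. So $\varphi=0$ there, and the sequence $(u_n)$ is unbounded in every neighbourhood of $x_*(A)$. By Lemma~\ref{L:compact}(ii), $\varphi$ takes only the values $-\pi$ and $0$ at its points of continuity. By Lemma~\ref{L:compact}(i), it is discontinuous at $x_*(A)$. Since $\varphi$ is non-decreasing, it follows that $\varphi=-\pi$ on $(-\infty,x_*(A))$. Applying Lemma~\ref{L:compact}(i) once more, we obtain $\IM u_n(x)\to0$ for every $x\ne x_*(A)$. We have shown that
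\[
\IM F_x(A')\to0\quad\text{as }A'\to A,\ \IM A'>0,\qquad\text{provided }x_*(A)\ne x.
\]

For $x$ outside a countable set, the monotone function $x_*$ takes the value $x$ at most once. For such $x$, the Stieltjes inversion formula shows that the measure in the Nevanlinna representation of $-F_x$ (see \cite[Chapter~II]{Don}) is supported in at most one point. The representation has no linear term, since $F_x$ is bounded on $(0,\infty)$. Hence $F_x$ is a M\"obius transformation, and \eqref{eq:norm} gives
\[
u_A^+(x)=\frac{2-Ae_+(x)}{2+Ae_+(x)}.
\]
By continuity this holds for all $x\in\R$ and $A>0$. With $s=-\frac12\log(e_+/2)$, it says that $u=\tanh(s(x)-\theta)$ solves \eqref{eq:cubic} for every $\theta\in\R$. Substitution yields $s''-2s'^2u=-au$ for every $\theta$. Thus $s''=0$, and $a=2s'^2$ is constant, contrary to the hypothesis.

The fronts therefore form a discrete subset of a separable metric space, so there are at most countably many of them. Their graphs cannot cover the strip.
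\end{proof}

\begin{Remark}
For the quartic potential, Theorem~\ref{T:quartic} allows the gap condition for \eqref{eq:AC} to be replaced, wherever it is assumed, by the requirement that $a$ is not constant. This applies in particular to the construction of two-dimensional solutions in \cite{AJM00,AJM02}. The substitution $\mathrm d\tilde x=\mathrm dx/d(x)$ extends the theorem to the equation $(du')'=a(u^3-u)$ with a positive, continuous $T$-periodic diffusivity $d$, where the condition is that the product $ad$ is not constant.

By Theorem~\ref{T:nogap}, this property of the quartic potential is destroyed by suitable arbitrarily small, real analytic perturbations. The potentials \eqref{eq:W} which we use have complex branch points, and our construction depends on them. We do not know whether the gap condition can fail for a polynomial double well potential and a non-constant coefficient. Neither argument addresses coefficients which depend on more than one space variable.
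\end{Remark}

\begin{thebibliography}{99}
\bibitem{AJM00} Alessio F., Jeanjean L., Montecchiari P., Stationary layered solutions in $\R^2$ for a class of non autonomous Allen--Cahn equations, \emph{Calc. Var. Partial Differential Equations} \textbf{11} (2000), 177--202.
\bibitem{AJM02} Alessio F., Jeanjean L., Montecchiari P., Existence of infinitely many stationary layered solutions in $\R^2$ for a class of periodic Allen--Cahn equations, \emph{Comm. Partial Differential Equations} \textbf{27} (2002), 1537--1574.
\bibitem{AM} Alessio F., Montecchiari P., Entire solutions in $\R^2$ for a class of Allen--Cahn equations, \emph{ESAIM Control Optim. Calc. Var.} \textbf{11} (2005), 633--672.
\bibitem{CR} Crandall M.G., Rabinowitz P.H., Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} \textbf{8} (1971), 321--340.
\bibitem{Don} Donoghue W.F., \emph{Monotone matrix functions and analytic continuation}, Springer, 1974.
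\bibitem{FM} Feldman W.M., Morfe P.S., The occurrence of surface tension gradient discontinuities and zero mobility for Allen--Cahn and curvature flows in periodic media, arXiv:2108.00558.
\bibitem{FZK} Flach S., Zolotaryuk Y., Kladko K., Moving lattice kinks and pulses: an inverse method, \emph{Phys. Rev. E} \textbf{59} (1999), 6105--6115.
\bibitem{GL} Gelfreich V.G., Lazutkin V.F., Splitting of separatrices: perturbation theory and exponential smallness, \emph{Russian Math. Surveys} \textbf{56} (2001), 499--558.
\bibitem{KK} Klein S., Kilian M., On closed finite gap curves in spaceforms I, \emph{SIGMA} \textbf{16} (2020), 011, arXiv:1801.07032.
\bibitem{MR} Matano H., Rabinowitz P.H., On the necessity of gaps, \emph{J. Eur. Math. Soc.} \textbf{8} (2006), 355--373.
\bibitem{Mel} Melnikov V.K., On the stability of the center for time-periodic perturbations, \emph{Trans. Moscow Math. Soc.} \textbf{12} (1963), 1--57.
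\bibitem{RS03} Rabinowitz P.H., Stredulinsky E., Mixed states for an Allen--Cahn type equation, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1078--1134.
\bibitem{RS11} Rabinowitz P.H., Stredulinsky E., \emph{Extensions of Moser--Bangert theory: locally minimal solutions}, Birkh\"auser, 2011.
\bibitem{Sp} Speight J.M., Topological discrete kinks, \emph{Nonlinearity} \textbf{12} (1999), 1373--1387.
\bibitem{Ush} Ushiki S., Sur les liaisons-cols des syst\`emes dynamiques analytiques, \emph{C.~R. Acad. Sci. Paris S\'er. A} \textbf{291} (1980), 447--449.
\end{thebibliography}

\end{document}
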